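\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}{Question}

\DeclareMathOperator{\wco}{\mathsf{wCop}}
\DeclareMathOperator{\sco}{\mathsf{sCop}}
\DeclareMathOperator{\BS}{BS}
\let\le\leqslant
\let\ge\geqslant

\title{Groups of every strong cop number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the coarse Cops and robber game of Lee, Mart\'inez-Pedroza, and Rodr\'iguez-Quinche, finitely many cops try to drive a faster robber out of a given ball of an infinite graph for good. The game yields two quasi-isometry invariants, the weak cop number $\wco$ and the strong cop number $\sco$. Its authors asked whether a finitely generated group can have a cop number other than $1$ and $\infty$. Lehner proved that this is impossible for the weak cop number. We settle the remaining case.
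\begin{itemize}
\item For every integer $k\ge 2$ we give an explicit finitely generated torsion-free group of strong cop number exactly $k$. This determines all the pairs $(\sco(\Gamma),\wco(\Gamma))$ that occur for finitely generated groups.
\item We prove that a finitely generated group has infinite strong cop number as soon as it contains $\mathbb Z^2$ or another Baumslag--Solitar group, however distorted.
\item We prove that $\sco(\Gamma)\in\{1,\infty\}$ for every finitely presented group with a simply connected asymptotic cone, and so for every group with at most quadratic Dehn function.
\end{itemize}
Our examples are not finitely presented, and we leave open whether finitely presented ones exist.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Lee, Mart\'inez-Pedroza, and Rodr\'iguez-Quinche \cite{LMR} adapted the Cops and robber game to the large-scale geometry of infinite graphs. In their game the cops have a speed $s_c$ and a reach $\rho$, while the robber has a speed $s_r$ and names a ball of radius $R$. The cops win if one of them gets within distance $\rho$ of the robber, or if the robber visits the ball only finitely often. In the \emph{strong game} the parameters are announced in the order $s_c,s_r,\rho,R$, and in the \emph{weak game} in the order $s_c,\rho,s_r,R$. The least numbers of cops that win these games in a graph $G$ are its \emph{strong cop number} $\sco(G)$ and its \emph{weak cop number} $\wco(G)$. They satisfy $\sco(G)\le\wco(G)$ and are quasi-isometry invariants \cite{LMR}, so they are also defined for finitely generated groups.

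Esperet, Gahlawat, and Giocanti \cite{EGG}, and independently Appenzeller and Klinge \cite{AK}, showed that the groups with $\sco=1$ are the hyperbolic groups, that the groups with $\wco=1$ are the virtually free groups, and that $\sco(\mathbb Z^2)=\infty$.

\subsection*{Intermediate cop numbers}
Every positive integer is the strong cop number of some graph \cite{LMR}, but only the values $1$ and $\infty$ had been observed in groups. The following is \cite[Question K]{LMR}. It is Question 1 in \cite{EGG}, and is singled out as the main remaining problem in \cite{AK}.

\begin{question}\label{q:main}
Do $\wco(\Gamma)$ and $\sco(\Gamma)$ belong to $\{1,\infty\}$ for every finitely generated group $\Gamma$?
\end{question}

The same was asked for locally finite vertex-transitive graphs \cite[Question L]{LMR}. For the weak cop number the answer is positive. This was proved for finitely presented groups in \cite{EGG}, and for all locally finite vertex-transitive graphs by Lehner \cite{Leh}. For the strong cop number a positive answer was known for CAT(0) groups \cite{AK}. Our main result is that the answer is negative in general, and that every value occurs.

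\begin{theorem}\label{thm:main}
For every integer $k\ge 2$ there is a finitely generated torsion-free group $\Gamma_k$ with $\sco(\Gamma_k)=k$.
\end{theorem}

The groups are explicit. If $w_m(a,b)=a\,b^{m+1}a\,b^{m+2}\cdots a\,b^{2m}a$, then
\[
\Gamma_2=\big\langle\, a,b,c,d,e,f \;\big|\; w_m(a,b)\,w_m(c,d)=w_m(e,f)\ \text{ for } m=2^9,2^{10},\ldots\big\rangle .
\]
For general $k$, these triangular relators are replaced by subdivisions of the complete graph $K_{k+1}$. Against $k-1$ cops the robber survives inside one large copy of such a subdivision. The main work is to show that $k$ cops win. We build the Cayley graph by adding one edge or one subdivision at a time, in such a way that the nearest-point projections onto all the intermediate subgraphs are uniformly contracting. A slow cop can then follow the projection of a fast robber, and this lets him guard such a subgraph alone. Meanwhile the other $k-1$ cops hunt the projection in the next subdivision.

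Theorem \ref{thm:main} completes the list of possible cop numbers of groups.

\begin{corollary}\label{cor:pairs}
The pairs $(\sco(\Gamma),\wco(\Gamma))$, where $\Gamma$ is a finitely generated group, are exactly $(1,1)$ and the pairs $(k,\infty)$ with $k\in\{1,2,\ldots\}\cup\{\infty\}$. The same holds for connected locally finite vertex-transitive graphs.
\end{corollary}

\subsection*{Groups of infinite strong cop number}
We also show that intermediate values are excluded in large classes of groups. The strong cop number is monotone under quasi-isometric embeddings \cite{EGG}, so it is infinite for every group with an undistorted copy of $\mathbb Z^2$. It is also infinite for the solvable Baumslag--Solitar groups and for the lamplighter groups \cite{AK}. We prove that containing any of these groups is enough, with no condition on distortion. Below, $|g|$ is the word length of $g$ in $\Gamma$.

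\begin{theorem}\label{thm:abelian}
Let $H$ be an abelian subgroup of a finitely generated group $\Gamma$. Suppose that for some $\varepsilon>0$ and arbitrarily large $r$, at least $r^{1+\varepsilon}$ elements $g\in H$ satisfy $|g|\le r$. Then $\sco(\Gamma)=\infty$. In particular this conclusion holds if $\Gamma$ contains a Baumslag--Solitar group $\BS(p,q)$ with $pq\neq 0$, or a wreath product $\Lambda\wr\mathbb Z$ with $\Lambda$ non-trivial.
\end{theorem}

\subsection*{Finitely presented groups}
Our last result extends the dichotomy of \cite{AK} from CAT(0) groups to a class that also contains, for instance, all automatic groups.

\begin{theorem}\label{thm:fp}
If a finitely presented group $\Gamma$ has a simply connected asymptotic cone, then $\sco(\Gamma)\in\{1,\infty\}$. This applies in particular if the Dehn function of $\Gamma$ is at most quadratic.
\end{theorem}

We have not been able to decide whether the dichotomy holds for all finitely presented groups.

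\subsection*{Organization of the paper}
Section \ref{sec:prel} recalls the game and the small cancellation theory that we need. The groups $\Gamma_k$ are constructed and studied in Section \ref{sec:groups}, and their strong cop number is computed in Section \ref{sec:game}. Theorem \ref{thm:abelian} is proved in Section \ref{sec:infinite}, and Theorem \ref{thm:fp} in Section \ref{sec:fp}.

\subsection*{Related work}
Several ingredients come from earlier work. Subdivided complete graphs are used in \cite{EGG} to build (non-transitive) graphs of prescribed weak cop number. We place them in a Cayley graph by means of graphical small cancellation theory, due to Gromov \cite{Gro} and developed by Ollivier \cite{Oll} and Gruber \cite{Gru}. Our choice of presentation is suggested by the graded small cancellation groups of Ol'shanskii, Osin, and Sapir \cite{OOS}, whose asymptotic cones are trees or trees of circles. Arzhantseva, Cashen, Gruber, and Hume \cite{ACGH} proved that geodesics with small overlaps with the relators are contracting, and Lemma \ref{lem:proj} is a statement of this kind for other subgraphs. Guarding a subgraph by following a shadow of the robber goes back to Aigner and Fromme \cite{AF}. Finally, our strategies for the robber use havens and treat many stages as a single move, as is done in \cite{EGG,AK}.

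\section{Preliminaries}\label{sec:prel}

\subsection{Graphs}
We write $d$ for the distance in the ambient graph and $|P|$ for the length of a path, walk or cycle $P$. Paths have no repeated vertices. A \emph{geodesic} is a shortest path between its ends. A subgraph $Y$ is \emph{convex} if it contains every geodesic whose ends lie in $Y$. A non-empty intersection of convex subgraphs is convex, and hence connected. Groups act on their Cayley graphs by left multiplication.

\subsection{Cops and robber}
The game is played with perfect information in a connected graph $G$, with parameters $s_c,s_r,\rho,R$ and a base vertex $o$. First the cops, and then the robber, choose their initial vertices. In each \emph{stage}, every cop moves a distance at most $s_c$, and the robber is \emph{captured} if he is now within distance $\rho$ of a cop. Otherwise he moves along a path of length at most $s_r$, all of whose vertices are at distance more than $\rho$ from all the cops. The cops win if the robber is captured, or if he ends only finitely many stages within distance $R$ of $o$.

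The \emph{strong cop number} $\sco(G)$ is the least $k$ for which the following holds: there is $s_c$ such that for all $s_r$ there is $\rho$ such that for all $R$, a team of $k$ cops has a winning strategy. It is $\infty$ if there is no such $k$. The \emph{weak cop number} is defined in the same way with $\rho$ chosen before $s_r$. The choice of $o$ plays no role.

We think of the robber as traversing his path one edge at a time, and call each traversal a \emph{step}. A \emph{moment} is the situation after the initial placement, after a move of the cops, or after a step of the robber. The cops can capture at once a robber who starts within their reach. So we may assume that, until he is captured, the robber is at distance more than $\rho$ from every cop at every moment.

\subsection{Graphical small cancellation}
Let $\Theta$ be a graph whose edges are oriented and labelled by the elements of a finite set $S$. Each walk in $\Theta$ reads a word over $S\cup S^{-1}$. The labelling is \emph{reduced} if non-backtracking walks read freely reduced words. A \emph{piece} is a path whose word is also read by a different walk of $\Theta$. We say that $\Theta$ satisfies $C'(1/6)$ if its labelling is reduced and every piece contained in a cycle $C$ has length less than $|C|/6$.

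The group $G(\Theta)$ is generated by $S$, and its relators are the words read on the cycles of $\Theta$. Let $X$ be its Cayley graph. The image of a component of $\Theta$ under a label-preserving homomorphism to $X$ is called a \emph{block}. Such a homomorphism is determined by the image of one vertex.

A \emph{disc diagram} is a finite $2$-complex homeomorphic to a closed disc. We need the following facts.

\begin{theorem}[\cite{Gru,GS}]\label{thm:sc}
Suppose that $\Theta$ satisfies $C'(1/6)$.
\begin{enumerate}
\item Every label-preserving homomorphism from a component of $\Theta$ to $X$ is an isometric embedding with convex image.
\item For every cycle $C$ of $X$ there are a disc diagram $D$ and a homomorphism from its $1$-skeleton to $X$ with the following properties. The boundary $\partial D$ is mapped bijectively to $C$. The boundary of each face $\Pi$ is mapped bijectively to a cycle of a block $B(\Pi)$. The two faces incident to an interior edge have different blocks.
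\item The group $G(\Theta)$ is torsion-free. It is hyperbolic if $\Theta$ is finite.
\end{enumerate}
\end{theorem}

Item (1) is \cite[Lemma 2.15]{GS}. Item (2) is the existence of reduced diagrams \cite[Lemma 2.4]{GS}, restated in $X$ with the help of (1). Item (3) is \cite[Theorems 2.16 and 2.18]{Gru}.

Consider a disc diagram $D$ with at least two faces, each bounded by a cycle. The vertices of degree at least $3$ cut its $1$-skeleton into \emph{arcs}. An arc is \emph{exterior} if it lies in $\partial D$, and \emph{interior} otherwise. Let $e(\Pi)$ and $i(\Pi)$ be the numbers of exterior and interior arcs of a face $\Pi$. Two exterior arcs are never consecutive on $\partial\Pi$, so $i(\Pi)\ge e(\Pi)$. We use Strebel's form \cite{Str} of the curvature inequality:
\begin{equation}\label{eq:curv}
\sum_{\Pi}\kappa(\Pi)\ge 6,\qquad\text{where }\kappa(\Pi)=6-2e(\Pi)-i(\Pi).
\end{equation}
Indeed, suppose that there are $F$ faces, $E$ arcs and $V$ vertices of degree at least $3$. Then $V-E+F=1$ and $3V\le 2E$, and the sum equals $6F-2E$.

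\section{The groups and their geometry}\label{sec:groups}

\subsection{The construction}
Fix $k\ge 2$ and let $M=\{2^j:j\ge 9\}$. For $m\in M$, let $L_m$ be the length of the word $w_m(a,b)=a\,b^{m+1}a\,b^{m+2}\cdots a\,b^{2m}a$, so that $L_m>m^2$. Take two letters $a_{ij},b_{ij}$ for each pair $0\le i<j\le k$.

The labelled graph $\Theta_m$ has $k+1$ \emph{branch vertices}, numbered $0,\ldots,k$. For $i<j$, the branch vertices $i$ and $j$ are joined by a directed path that reads $w_m(a_{ij},b_{ij})$, called a \emph{thread}. Thus $\Theta_m$ is a subdivision of $K_{k+1}$, and all its cycles have length more than $3m^2$. Let $\Theta$ be the disjoint union of the graphs $\Theta_m$ with $m\in M$, and set $\Gamma_k=G(\Theta)$.

\begin{lemma}\label{lem:pieces}
Every piece in $\Theta_m$ has length at most $5m$, and $\Theta$ satisfies $C'(1/6)$.
\end{lemma}

\begin{proof}
The labelling is reduced, since the words $w_m$ are positive and different threads of $\Theta_m$ use different letters. The intervals $(m,2m]$ with $m\in M$ are disjoint, so each word $a_{ij}b_{ij}^{\,n}a_{ij}$ is read at most once in $\Theta$. A piece therefore contains no such word and no inverse of one. In particular it contains no whole thread.

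If the piece lies in one thread, it contains at most one letter $a_{ij}$, so its length is at most $4m+1$. Otherwise it consists of two subpaths of threads that start at a common branch vertex, and each has length at most $2m+1$. In both cases the length is at most $5m<3m^2/6$.
\end{proof}

In this section and the next, $X$ is the Cayley graph of $\Gamma_k$. It is infinite, since it contains every $\Theta_m$. By Greendlinger's lemma it has no loops or parallel edges. A block $B$ that is a copy of $\Theta_m$ has \emph{type} $m(B)=m$. A path contained in two distinct blocks $B$ and $B'$ lifts to $\Theta$ in two different ways, so its length is at most $5m(B)$.

\subsection{Closed subgraphs}
We call a connected subgraph $Y$ of $X$ \emph{$t$-closed} if, for every block $B\not\subseteq Y$, all paths in $B\cap Y$ have length at most $t\cdot m(B)$. A \emph{cell} is a block or an edge of $X$. We have just seen that cells are $5$-closed.

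The next lemma is our only use of diagrams.

\begin{lemma}\label{lem:shortcut}
Let $Y$ be $25$-closed. Let $P$ be a path with distinct ends $y,y'\in Y$ that has no edge and no inner vertex in $Y$, and that is a concatenation of at most three geodesics. Then there is $m\in M$ such that $|P|\ge m^2$ and $d(y,y')\le 275m$.
\end{lemma}

\begin{proof}
Complete $P$ to a cycle by a path of $Y$, and let $D_0$ be a diagram for this cycle as in Theorem \ref{thm:sc}. We identify $P$ with the corresponding part of $\partial D_0$. Every path $Q$ of $D_0$ from $y$ to $y'$ that is mapped into $Y$ forms a cycle with $P$. Choose $Q$ so that the disc $D$ bounded by $P\cup Q$ has as few faces as possible.

Suppose that a face $\Pi$ of $D$ has an edge on $Q$ and that $B(\Pi)\subseteq Y$. Then $\partial\Pi$ contains no edge and no inner vertex of $P$. As $\partial\Pi$ is a cycle with at least two vertices on $Q$, it contains a path with both ends on $Q$ that otherwise runs in the interior of $D$. Rerouting $Q$ along this path reduces the number of faces, a contradiction.

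So the following hold for every face $\Pi$ of $D$, where $m_\Pi=m(B(\Pi))$.
\begin{itemize}
\item We have $|\partial\Pi|>3m_\Pi^2$.
\item Every interior arc of $\Pi$ has length at most $5m_\Pi$.
\item Every path in $\partial\Pi\cap Q$ has length at most $25m_\Pi$.
\item Every subpath of $\partial\Pi$ that lies in one of the geodesics forming $P$ has length at most $|\partial\Pi|/2$.
\end{itemize}
If $D$ has a single face, of type $m$, then $|Q|\le 25m$ and $|P|\ge 3m^2-25m\ge m^2$, and we are done. Assume now that $D$ has at least two faces.

Mark the ends of the geodesics forming $P$. Call a face a \emph{corner} if one of its exterior arcs has a marked inner vertex. There are at most four corners. Let $n(\Pi)\le e(\Pi)$ be the number of exterior arcs of $\Pi$ that contain an edge of $Q$.

\begin{claim}\label{cl:curv}
We have $\kappa(\Pi)\le 4-n(\Pi)$ if $\Pi$ is a corner, and $\kappa(\Pi)\le -n(\Pi)$ otherwise.
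\end{claim}

\begin{proof}
Write $e,i,n,\kappa$ for the values at $\Pi$. Since $i\ge e$, we have $\kappa\le 6-3e$. For a corner, $e\ge1$ and so $\kappa\le 4-e\le 4-n$.

If $\Pi$ is not a corner, each of its exterior arcs lies in $Q$ or in one of the geodesics. The bound $\kappa\le 6-3e$ gives the result when $e\ge 3$, and when $e=2$ and $n=0$. In the remaining cases $e\le 2$ and at most one exterior arc lies in $P$. The interior arcs then have total length at least $|\partial\Pi|/2-50m_\Pi>40m_\Pi$. Hence $i>8$ and $\kappa<-2\le -n$.
\end{proof}

By Claim \ref{cl:curv} and \eqref{eq:curv}, we have $6\le 16-\sum_\Pi n(\Pi)$, so at most $10$ arcs contain an edge of $Q$. At most one arc meets $Q$ in two non-trivial subpaths, since such an arc contains all of $P$. Thus $Q$ is a union of at most $11$ paths, each on the boundary of a single face. Let $\Pi$ be a face of $D$ whose type $m$ is largest. Then $d(y,y')\le|Q|\le 275m$.

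The other faces contribute at most $16$ to the sum in \eqref{eq:curv}, so $\kappa(\Pi)\ge-10$ and $i(\Pi)\le 16$. Hence at most $80m+275m$ edges of $\partial\Pi$ lie outside $P$, and $|P|\ge 3m^2-355m\ge m^2$.
\end{proof}

From now on we set $K=400$.

\begin{corollary}\label{cor:convex}
Every $25$-closed subgraph $Y$ is convex. Moreover, let $W$ be a walk from $y\in Y$ to $y'\in Y$ that has no inner vertex in $Y$ and is a concatenation of at most three geodesics. Then $d(y,y')\le K\sqrt{|W|}$.
\end{corollary}

\begin{proof}
A geodesic with ends in $Y$ that is not contained in $Y$ has a subpath $P$ to which Lemma \ref{lem:shortcut} applies. This gives $m^2\le|P|\le 275m$, which is impossible as $m\ge 512$.

For the second part we may assume that $y\ne y'$ and $|W|\ge 2$, so that $W$ has no edge in $Y$. Follow the first geodesic until it first meets a later one, switch to the last geodesic through this vertex, and continue in the same way. This produces a path from $y$ to $y'$ of length at most $|W|$, to which Lemma \ref{lem:shortcut} applies.
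\end{proof}

Let $Y$ be $t$-closed with $t\le 25$, and let $B\not\subseteq Y$ be a block that meets $Y$. Then $B\cap Y$ is convex, and it contains no cycle because $3m(B)^2>25m(B)+1$. So it is a tree of diameter at most $t\cdot m(B)$, and distances in this tree agree with distances in $X$.

For a finite subgraph $Y$ and a vertex $x$, we write $h_Y(x)=d(x,Y)$. We also fix a vertex $\pi_Y(x)$ of $Y$ nearest to $x$, which we call the \emph{shadow} of $x$ on $Y$.

\begin{lemma}\label{lem:proj}
Let $Y$ be finite and $25$-closed, and let $x,x'$ be vertices of $X$.
\begin{enumerate}
\item If $d(x,x')<h_Y(x)$, then $d(\pi_Y(x),\pi_Y(x'))\le 2K\sqrt{h_Y(x)}$.
\item If $x$ and $x'$ are adjacent, then $d(\pi_Y(x),\pi_Y(x'))\le 2K\sqrt{h_Y(x)+1}$.
\item If $Y'\supseteq Y$ is a finite subgraph and $z=\pi_{Y'}(x)$, then
\[d(\pi_Y(x),z)\le h_Y(z)+K\sqrt{2h_{Y'}(x)+2h_Y(z)}.\]
\end{enumerate}
\end{lemma}

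\begin{proof}
For (1), join $\pi_Y(x),x,x',\pi_Y(x')$ in this order by geodesics. The resulting walk has no inner vertex in $Y$ and has length at most $4h_Y(x)$, so Corollary \ref{cor:convex} gives the bound.

Item (2) follows from (1) when $h_Y(x)\ge 2$. Otherwise the two shadows are at distance at most $4$.

Item (3) is trivial if $x\in Y$. Otherwise join $\pi_Y(x),x,z,\pi_Y(z)$ by geodesics. The middle one meets $Y'$ only in $z$, so the walk has no inner vertex in $Y$. Its length is at most $2h_{Y'}(x)+2h_Y(z)$, because $h_Y(x)\le h_{Y'}(x)+h_Y(z)$. Now apply Corollary \ref{cor:convex} and the triangle inequality.
\end{proof}

\subsection{An exhaustion of the Cayley graph}
We want to build $X$ one cell at a time while remaining $20$-closed. Adding a cell may increase the overlaps with other blocks, and the following Helly-type property keeps these increases from accumulating.

\begin{lemma}\label{lem:helly}
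Let $Y$ be $20$-closed and let $A$ be a cell that meets $Y$. Then $Y\cup A$ is $25$-closed. Moreover, every block that meets both $Y$ and $A$ also meets $Y\cap A$.
\end{lemma}

\begin{proof}
Let $B\not\subseteq Y\cup A$ be a block of type $m$. The graphs $B\cap Y$ and $B\cap A$ are empty or are convex trees, of diameter at most $20m$ and $5m$ respectively. If they are disjoint, every path in their union lies in one of them. If they meet, their intersection is connected, so their union is a tree of diameter at most $25m$. This proves the first assertion.

It follows that $Y\cup A$ is convex. So for every block $B$, the graph $(B\cap Y)\cup(B\cap A)$ is connected or empty. If both parts are non-empty, they share a vertex.
\end{proof}

\begin{proposition}\label{prop:exhaust}
For every vertex $o$ there are finite $20$-closed subgraphs $\{o\}=Y_0\subseteq Y_1\subseteq\cdots$ with union $X$, such that each $Y_{i+1}$ is the union of $Y_i$ and a cell $A_i$ that meets $Y_i$.
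\end{proposition}

\begin{proof}
We add cells in the order in which they become needed. Suppose that $Y_0,\ldots,Y_i$ have been defined. A cell $A$ is \emph{due} at time $i$ if it is an edge with an end in $Y_i$, or if it is a block and $A\cap Y_i$ contains a path of length more than $5m(A)$. A due cell remains due, and we write $\tau(A)$ for the first time at which it is due. Among the cells that are due at time $i$ and not contained in $Y_i$, choose $A_i$ with $\tau(A_i)$ minimum, and set $Y_{i+1}=Y_i\cup A_i$. Such a cell exists, because $Y_i$ is finite and $X$ is infinite and connected.

Each vertex lies in finitely many blocks of each type, and a block due at time $i$ has type less than $|V(Y_i)|$. So only finitely many cells are due at any given time, and every due cell is eventually contained in some $Y_i$. Applied to edges, this shows that the union of the $Y_i$ is $X$.

We prove by induction that $Y_i$ is $20$-closed, the case $i=0$ being clear. Let $i\ge1$. By Lemma \ref{lem:helly}, $Y_i$ is $25$-closed. Let $B\not\subseteq Y_i$ be a block of type $m$. We may assume that $B$ is due at time $i$. Then $B\cap Y_i$ is a convex tree, and we have to bound its diameter.

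Set $\tau=\tau(B)$, so that $1\le\tau\le i$. The tree $B\cap Y_\tau$ is the union of $B\cap Y_{\tau-1}$ and $B\cap A_{\tau-1}$. Neither contains a path of length more than $5m$, so $B\cap Y_\tau$ has diameter at most $10m$.

Now let $\tau\le j<i$. The block $B$ was a candidate when $A_j$ was chosen. Hence $\tau(A_j)\le\tau$, and $A_j$ meets $Y_\tau$. By induction $Y_\tau$ is $20$-closed. Lemma \ref{lem:helly} then shows that $B\cap A_j$, if it is non-empty, meets $Y_\tau$. As $B\cap A_j$ has diameter at most $5m$, we conclude that every vertex of $B\cap Y_i$ is within distance $5m$ of $B\cap Y_\tau$. So $B\cap Y_i$ has diameter at most $20m$.
\end{proof}

\section{The strong cop number of \texorpdfstring{$\Gamma_k$}{Gamma k}}\label{sec:game}

\subsection{A strategy for the robber}

\begin{proposition}\label{prop:lower}
We have $\sco(\Gamma_k)\ge k$.
\end{proposition}

\begin{proof}
Suppose that $k-1$ cops announce a speed $s_c$. The robber chooses $s_r=40s_c$. Given $\rho$, he picks a block $B$ whose threads have length $L\ge\max(40s_c,20\rho)$, and a ball containing $B$. Recall that $B$ is isometrically embedded in $X$.

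Call a branch vertex of $B$ \emph{safe} if all cops are at distance more than $3L/10$ from it. Each cop is within distance $3L/10$ of at most one branch vertex, so the robber can start at a safe one.

Suppose that the robber is at a safe branch vertex $v$ and that the cops are about to move. Say that a cop \emph{watches} a branch vertex $w\ne v$ if he is within distance $L/10$ of the thread $vw$, or within distance $4L/10$ of $w$. We check that no cop watches two distinct branch vertices $w$ and $w'$.
\begin{itemize}
\item Suppose that he is within distance $L/10$ of a vertex of $vw$ and of a vertex of $vw'$. These vertices are at distance more than $2L/10$ from $v$, and hence more than $4L/10$ from each other. This is impossible.
\item He cannot be within distance $L/10$ of $vw$ and within distance $4L/10$ of $w'$, since $w'$ is at distance $L$ from the thread $vw$. The same holds with $w$ and $w'$ exchanged.
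\item He cannot be within distance $4L/10$ of both $w$ and $w'$, since $d(w,w')=L$.
\end{itemize}
So one of the $k$ branch vertices $w\neq v$ is not watched. The robber runs to $w$ along the thread $vw$ during the next $\lceil L/s_r\rceil$ stages. Meanwhile each cop moves a distance at most $L/40+s_c\le L/20$. Hence the cops stay at distance more than $L/20\ge\rho$ from the thread, and $w$ is safe when the robber arrives. Repeating this, he stays in $B$ forever.
\end{proof}

\subsection{A strategy for the cops}

\begin{proposition}\label{prop:upper}
We have $\sco(\Gamma_k)\le k$.
\end{proposition}

\begin{proof}
The $k$ cops choose speed $1$. Given the speed $s$ of the robber, they take $h_0\ge 1$ such that
\begin{equation}\label{eq:h0}
sK^2\sqrt{h+1}\le h/2\qquad\text{for all }h\ge h_0,
\end{equation}
and they announce an integer reach $\rho\ge h_0+K^2\sqrt{h_0+1}$. Let $Y_0,Y_1,\ldots$ be given by Proposition \ref{prop:exhaust} for the base vertex $o$. All cops start at $o$. In what follows we assume that the robber is never captured.

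Let $Y$ be one of the subgraphs $Y_i$, and consider a moment at which the robber is at $x$. We say that a cop located at $c$
\begin{itemize}
\item is \emph{ready} for $Y$ if $d(c,\pi_Y(x))\le K^2\sqrt{h_Y(x)+1}$;
\item \emph{tracks} $Y$ if $d(c,\pi_Y(x))\le 8K\sqrt{h_Y(x)}$.
\end{itemize}
The robber is not in $Y$ when a cop tracks $Y$, since otherwise $c=x$.

\begin{claim}\label{cl:track}
If a cop is ready for $Y$ at some moment, then he can play so that, after finitely many moves, he tracks $Y$ at every moment.
\end{claim}

\begin{proof}
The cop plays in \emph{epochs}, each starting at a moment when he is ready for $Y$. Let $x_0$ be the position of the robber at the start of an epoch, and set $h=h_Y(x_0)$. The cop is then within distance $h+K^2\sqrt{h+1}$ of the robber, so $h>h_0$ by the choice of $\rho$.

The cop walks along a geodesic to $\pi_Y(x_0)$. The epoch ends with the first move of the cops after which he is on this vertex. It contains at most $K^2\sqrt{h+1}$ moves of the cops, and before each of them the robber makes at most $s$ steps. By \eqref{eq:h0}, every position $x$ of the robber during the epoch satisfies $d(x,x_0)\le h/2$. Hence $h_Y(x)\ge h/2$, and Lemma \ref{lem:proj}(1) gives
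\[
d(\pi_Y(x),\pi_Y(x_0))\le 2K\sqrt h\le 3K\sqrt{h_Y(x)}.
\]
So at the end of the epoch the cop is within distance $3K\sqrt{h_Y(x)}$ of $\pi_Y(x)$. In particular he is ready for $Y$, and the next epoch starts.

In every epoch but the first, the cop therefore starts, and remains, within distance $3K\sqrt h$ of $\pi_Y(x_0)$. His distance to $\pi_Y(x)$ is thus at most $5K\sqrt h\le 8K\sqrt{h_Y(x)}$ at every moment of such an epoch.
\end{proof}

\begin{claim}\label{cl:extend}
Suppose that one cop tracks $Y_i$ at every moment from now on. Then the other $k-1$ cops can force a moment at which some cop is ready for $Y_{i+1}$.
\end{claim}

\begin{proof}
Write $Y=Y_i$, $A=A_i$ and $Y'=Y\cup A$. Call the cop who tracks $Y$ the \emph{guard}, and the others the \emph{hunters}. We let the hunters play as described below, and assume for a contradiction that no cop is ever ready for $Y'$. For the current position $x$ of the robber, set $z=\pi_{Y'}(x)$ and $\eta=\sqrt{h_{Y'}(x)+1}$.

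We first show that at every moment
\begin{equation}\label{eq:far}
h_Y(z)>2K\eta .
\end{equation}
Otherwise $h_Y(x)\le h_{Y'}(x)+h_Y(z)\le 3K\eta^2$. By Lemma \ref{lem:proj}(3), the distance from the guard to $z$ is then at most
\[
8K\sqrt{3K}\,\eta+2K\eta+K\sqrt{6K}\,\eta\le K^2\eta,
\]
where we used $K=400$. So the guard would be ready for $Y'$, and this proves \eqref{eq:far}.

By \eqref{eq:far}, the cell $A$ is not an edge. So $A$ is a block, and the shadow $z$ always lies in $A$. Every hunter is always at distance more than $K^2\eta\ge 2K\eta$ from $z$, since he is not ready for $Y'$. When the robber makes a step, his shadow on $Y'$ moves a distance at most $2K\eta$, by Lemma \ref{lem:proj}(2). A geodesic from the old shadow to the new one therefore avoids $Y$ and the hunters, and it lies in $A$ by convexity.

Fix a vertex $u$ of $A\cap Y$. We have shown that the shadow travels along paths of $A$ that avoid $u$ and the hunters, and that no hunter ever moves onto it. We now show that the hunters can make this impossible.

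Name the branch vertices $v_0,\ldots,v_k$ of $A$ so that $u$ lies on the thread $v_0v_1$. The $k-1$ hunters first walk to $v_2,\ldots,v_k$, one to each vertex. When they are all in place, there are two cases.
\begin{itemize}
\item The shadow is inside a thread $v_jv_{j'}$ with $j,j'\ge 2$. Let $T$ be this thread. The hunter at $v_j$ walks along $T$ to $v_{j'}$, while the hunter at $v_{j'}$ stays where he is.
\item For some $\ell\in\{0,1\}$, the shadow lies in the tree $T$ formed by the threads $v_\ell v_2,\ldots,v_\ell v_k$ and by the part of the thread $v_0v_1$ between $v_\ell$ and $u$. The hunters walk simultaneously along their threads to $v_\ell$, and then together along $T$ to $u$.
\end{itemize}
In both cases, let $U$ be the set of vertices of $T-u$ that no hunter has occupied since this last walk began. At every moment, each vertex of $A$ outside $U$ with a neighbour in $U$ is either $u$ or occupied by a hunter. So the shadow remains in $U$. But $U$ is empty at the end of the walk, a contradiction.
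\end{proof}

At the start, every cop is ready for $Y_0=\{o\}$. Given the radius $R$, take $N$ such that $Y_N$ contains the ball of radius $R$ around $o$. Applying Claims \ref{cl:track} and \ref{cl:extend} alternately, the cops reach a moment at which one of them is ready for $Y_N$. By Claim \ref{cl:track}, this cop eventually tracks $Y_N$ at every moment, and from then on the robber never enters the ball. As $\rho$ depends only on $s$, the cops win the strong game.
\end{proof}

Theorem \ref{thm:main} follows from Propositions \ref{prop:lower} and \ref{prop:upper} and from Theorem \ref{thm:sc}(3).

\begin{proof}[Proof of Corollary \ref{cor:pairs}]
By Lehner's theorem \cite{Leh}, a connected locally finite vertex-transitive graph has weak cop number $1$ or $\infty$. As $\sco\le\wco$, only the listed pairs can occur. The pairs $(1,1)$, $(1,\infty)$ and $(\infty,\infty)$ are realised by $\mathbb Z$, by a closed hyperbolic surface group, and by $\mathbb Z^2$ \cite{LMR,EGG,AK}. For $2\le k<\infty$, the group $\Gamma_k$ has $\wco(\Gamma_k)\ge k>1$, so it realises $(k,\infty)$.
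\end{proof}

\section{Groups of infinite strong cop number}\label{sec:infinite}

\subsection{Havens of linear size}
Both remaining theorems rest on the following criterion.

\begin{lemma}\label{lem:haven}
Let $G$ be a connected graph and let $k,\lambda\ge1$ be integers. Suppose that, for arbitrarily large $\delta$, one can assign a subgraph $C(Z)$ to each non-empty set $Z$ of at most $k$ vertices so that:
\begin{enumerate}
\item $d(Z,C(Z))>\delta$;
\item any two vertices of $C(Z)$ are joined in $C(Z)$ by a path of length at most $\lambda\delta$;
\item any two of the subgraphs $C(Z)$ share a vertex.
\end{enumerate}
Then $\sco(G)>k$.
\end{lemma}

\begin{proof}
Given $s_c$, the robber chooses $s_r=8\lambda s_c$. Given $\rho$, he takes $\delta\ge\max(2\rho,8s_c)$ as in the statement. By (2) and (3), some ball contains all the subgraphs $C(Z)$, and he names this ball.

Divide the game into phases $0,1,2,\ldots$ of $\lceil\delta/(8s_c)\rceil$ stages each. In one phase the robber can travel a distance $\lambda\delta$, while a cop travels at most $\delta/4$. Let $Z_j$ be the set of positions of the cops at the start of phase $j$, and let $Z_{-1}=Z_0$. The robber starts in $C(Z_0)$. During phase $j$ he walks inside $C(Z_{j-1})$ to a vertex of $C(Z_j)$. Throughout this phase the cops are within distance $\delta/2$ of $Z_{j-1}$, and so at distance more than $\delta/2\ge\rho$ from $C(Z_{j-1})$.
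\end{proof}

\subsection{Abelian subgroups}
A distorted abelian subgroup need not look like a grid from the identity. We therefore choose the base point at each scale so that as many elements as possible move it only a little.

\begin{proof}[Proof of Theorem \ref{thm:abelian}]
We work in a Cayley graph of $\Gamma$ and set
\[
V(r)=\max_{x\in\Gamma}\big|\{g\in H: d(x,gx)\le r\}\big| .
\]
This is at most the size of a ball of radius $r$. The function $V$ is non-decreasing, and $V(r)\ge r^{1+\varepsilon}$ for arbitrarily large $r$.

Fix $k$ and an integer $\lambda$ with $\lambda^{\varepsilon/2}\ge 20k$. If $V(\lambda t)\le 20k\lambda V(t)$ held for all large $t$, we would have $V(r)=O(r^{1+\varepsilon/2})$. So there are arbitrarily large $t$ with
\[
V(\lambda t)>20k\lambda V(t).
\]
Fix such a $t$ and set $\delta=t/4$. Choose $x$ so that $F=\{g\in H:d(x,gx)\le\lambda t\}$ has size $V(\lambda t)$. For each $g\in F$, fix a geodesic $P_g$ from $x$ to $gx$.

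Let $Z$ be a set of at most $k$ vertices. Call a pair $(f,g)\in F^2$ \emph{bad} if the path $fP_g$ comes within distance $\delta$ of $Z$. Fix $g$, and select at most $4\lambda+1$ vertices of $P_g$ so that every vertex of $P_g$ is within distance $\delta$ of a selected one. If $(f,g)$ is bad, then $d(fp,z)\le2\delta$ for some selected vertex $p$ and some $z\in Z$. Two elements $f,f'$ that satisfy this for the same $p$ and $z$ have $d(p,f^{-1}f'p)\le t$, so there are at most $V(t)$ such elements. Hence the number of $f$ for which $(f,g)$ is bad is at most
\[
k(4\lambda+1)V(t)\le 5k\lambda V(t)<|F|/4 .
\]

It follows that for more than half of the pairs $(f,g)$, neither $(f,g)$ nor $(g,f)$ is bad. So there are $f\in F$ and $F_Z\subseteq F$ with $|F_Z|>|F|/2$ such that this holds for all $g\in F_Z$. Define
\[
C(Z)=\bigcup_{g\in F_Z}\big(fP_g\cup gP_f\big).
\]
Then $d(Z,C(Z))>\delta$. The path $fP_g$ joins $fx$ to $fgx$, and the path $gP_f$ joins $gx$ to $gfx=fgx$. So any two vertices of $C(Z)$ are joined in $C(Z)$, by way of $fx$, by a path of length at most $4\lambda t=16\lambda\delta$. Finally, any two sets $F_Z$ and $F_{Z'}$ share an element $g$, and then $gx$ lies in both $C(Z)$ and $C(Z')$. Lemma \ref{lem:haven} gives $\sco(\Gamma)>k$. As $k$ was arbitrary, $\sco(\Gamma)=\infty$.

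For the last assertion, note that on a finitely generated subgroup the word length of $\Gamma$ is at most a constant times the word length of the subgroup. So it is enough to find $H$ inside each of the groups listed.

Consider $\BS(p,q)=\langle a,b\mid ba^pb^{-1}=a^q\rangle$. If $|p|=|q|$, we take $H=\langle a^p,b^2\rangle\cong\mathbb Z^2$. If $|p|\ne|q|$, then $|a^n|=O(\log n)$ and we take $H=\langle a\rangle$. The group $\Lambda\wr\mathbb Z$ contains $\Lambda_0\wr\mathbb Z$ for a non-trivial cyclic group $\Lambda_0$. We take for $H$ the base group of $\Lambda_0\wr\mathbb Z$, which has exponentially many elements of length at most $r$.
\end{proof}

\section{Finitely presented groups}\label{sec:fp}

Recall that an \emph{asymptotic cone} of a finitely generated group is an ultralimit of copies of its Cayley graph, with the metrics divided by a sequence $d_j\to\infty$. It is a geodesic metric space.

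\begin{proposition}\label{prop:cone}
If a finitely generated group $\Gamma$ has an asymptotic cone that is simply connected and is not an $\mathbb R$-tree, then $\sco(\Gamma)=\infty$.
\end{proposition}

\begin{proof}
A geodesic space that is not an $\mathbb R$-tree contains a simple closed curve. So there is a continuous map from $[0,1]^2$ to the cone that is injective on the boundary of the square. For some $\alpha>0$, opposite sides of the square have images at distance more than $\alpha$.

Fix $k$. Subdivide the square into a fine square grid and add parallel diagonals, one in each small square. By uniform continuity, we can choose this triangulated grid $T$ so that adjacent vertices have images at distance less than $\alpha/(5k)$. These are finitely many strict inequalities, so they hold in the rescaled Cayley graph for infinitely many $j$. Taking $\delta=\alpha d_j/(5k)$, we obtain for arbitrarily large $\delta$ a map $\varphi\colon V(T)\to\Gamma$ such that
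\begin{itemize}
\item adjacent vertices of $T$ have images at distance at most $\delta$;
\item vertices on opposite sides of $T$ have images at distance more than $5k\delta$.
\end{itemize}
For each edge of $T$, fix a geodesic between the images of its ends.

Given a set $Z$ of at most $k$ vertices, colour $v\in V(T)$ red if $d(\varphi(v),Z)\le2\delta$, and blue otherwise. Two adjacent red vertices have their images within distance $2\delta$ of points of $Z$ that are at most $5\delta$ apart. So the ends of a red path have images at distance at most $4\delta+5(k-1)\delta$, and no red path joins two opposite sides. By the Hex theorem \cite{Gal}, each of the two pairs of opposite sides is joined by a blue path.

Let $C(Z)$ be the union of the geodesics corresponding to the edges of these two blue paths. It lies at distance more than $\delta$ from $Z$ and has at most $|E(T)|\,\delta$ edges. In the plane graph $T$, every left--right path meets every top--bottom path. Hence each $C(Z)$ is connected, and any two of them share a vertex. Lemma \ref{lem:haven}, with $\lambda=|E(T)|$, gives $\sco(\Gamma)>k$.
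\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fp}]
If the given cone is not an $\mathbb R$-tree, then $\sco(\Gamma)=\infty$ by Proposition \ref{prop:cone}. Kapovich and Kleiner proved in the appendix of \cite{OOS} that a finitely presented group is hyperbolic if one of its asymptotic cones is an $\mathbb R$-tree. In this case $\sco(\Gamma)=1$ by \cite[Theorem A]{LMR}. The last assertion follows from Papasoglu's theorem \cite{Pap} that all asymptotic cones of a group with at most quadratic Dehn function are simply connected.
\end{proof}

The groups $\Gamma_k$ are not finitely presented. Otherwise finitely many of the graphs $\Theta_m$ would define $\Gamma_k$, which would then be hyperbolic by Theorem \ref{thm:sc}(3) and have strong cop number $1$. So the following case of Question \ref{q:main} remains open.

\begin{question}\label{q:fp}
Is there a finitely presented group $\Gamma$ with $1<\sco(\Gamma)<\infty$?
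\end{question}

By Theorems \ref{thm:abelian} and \ref{thm:fp}, such a group would have no Baumslag--Solitar subgroup and no simply connected asymptotic cone, and it would not be hyperbolic. Finitely presented non-hyperbolic groups without Baumslag--Solitar subgroups do exist, the first example being due to Brady \cite{Bra}. We do not know the strong cop number of his group.

\end{document}
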